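# Wild Böttcher coordinates: classification of the integral ones, and exact radii of convergence

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Fix a prime $p$. Let $K=\mathbb C_p$, with valuation $v(p)=1$, ring of integers $\mathcal O$, maximal ideal $\mathfrak m$ and residue field $k$. A bar denotes reduction modulo $\mathfrak m$. Throughout,
$$m=qn,\qquad q=p^e,\quad e\ge1,\quad p\nmid n,\qquad \kappa=\frac1{p-1},$$
$$\varphi(x)=x^mu(x),\qquad u=1+\sum_{j\ge1}b_jx^j\in K[[x]].$$
We write $\varphi_N$ for the $N$-th iterate. The *Böttcher coordinate* is the unique series $f=x\sum_{i\geq 0} a_ix^i$ with $a_0=1$ and $\varphi(f(x))=f(x^m)$. Its inverse $\Phi$ satisfies $\Phi\circ\varphi=\Phi^m$.

Let $\lambda$ be the least $s\ge0$ such that $v(a_i)\ge-is$ for all $i$. Thus $f$ is *integral*, meaning $f\in\mathcal O[[x]]$, exactly when $\lambda=0$. The series $\Phi$ gives the same $\lambda$, because the $i$-th coefficient of $\Phi/x$ is an integer polynomial of weight $i$ in the $a_j$, and conversely.

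### Known results

When the local degree is prime to $p$, an integral $\varphi$ has an integral Böttcher coordinate (see Ingram [I]). For $p\mid m$, the best results I know of are these.

* Salerno and Silverman [SS, Theorem 4] proved that $f$ is integral if $\varphi\in x^p+px^{p+1}\mathbb Z_p[[x]]$. They proved $\lambda\le\kappa+e$ for integral $u$ (for polynomials see also [D+]), and $\lambda\le\kappa$ if $u\equiv1 \pmod m$. The latter is an equality for $x^{p^2}+p^2x^{p^2+1}$.
* Fu and Nie [FN] computed the radius of convergence for $x^m+cx^{m+1}$, and for $z^m-c$ at infinity, in two ranges. With $\vartheta=v((m-1)!)/(m-1)$, they require either $v(c)<e+\vartheta$, or $m=q$ and $v(c)\notin\vartheta+e\mathbb Z_{\ge1}$. This settled the radius conjecture of [SS].
* Ren [R] obtained coefficient congruences, valuations and the radius for $x^q+p^{r+e}x^{q+1}$ and small perturbations of it, for odd $p$ and $e\geq2$.

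These works do not determine which maps have integral $f$. They also leave the radius open for all sufficiently small $c\neq0$ when $n>1$, and on infinitely many circles when $n=1$.

### New results

The first two theorems replace the sufficient condition of [SS] by necessary and sufficient ones. For rational $\varphi$, put $P(z)=1/\varphi(1/z)$. Let $D_m$ be the Dickson polynomial, defined by $D_m(w+a/w,a)=w^m+a^m/w^m$.

**Theorem A.** *Suppose $m$ is not a power of $p$, and let $\varphi\in K(x)$ be rational, of any degree. Then $f$ is integral if and only if*
$$P(z)=D_m(z-b,a)+b\qquad\text{with } b\in\mathcal O,\ a^m=a .$$
*In that case $f=x/(1+bx+ax^2)$.*

So only conjugates of power maps and of $\pm$Chebyshev polynomials occur. Prime powers behave differently. Let $\mathbb Z_q$ be the unramified extension of $\mathbb Z_p$ of degree $e$, with Frobenius $\sigma$ acting on coefficients. Put
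$$\psi^{[e]}=\psi^{\sigma^{e-1}}\circ\cdots\circ\psi^\sigma\circ\psi .$$

**Theorem B.** *Suppose $m=q$.*

1. *If $\varphi\in\mathbb Z_q[[x]]$, then $f$ is integral if and only if $\varphi=\psi^{[e]}$ for some $\psi\in x^p+px^{p+1}\mathbb Z_q[[x]]$.*
2. *If $\varphi\in K(x)$ has good reduction, that is $\deg\bar\varphi=\deg\varphi$, then $f$ is integral if and only if*
$$P(z)=\Psi^{[e]}(z-b)+b,$$
*where $b\in\mathcal O$, and $\Psi\in\mathbb Z_q[z]$ is monic of degree $p$ with $\Psi\equiv z^p\pmod p$.*

An integral $f$ forces $\varphi=f(\Phi^m)$ to be integral. So Theorems A and B classify, in particular, all monic polynomials over $\mathbb C_p$ of degree divisible by $p$ whose Böttcher coordinate at infinity is integral.

The next theorem removes all the conditions of [FN] from the computation of the radius. Put
$$\Lambda(\gamma)=\max_{N\ge0}\frac{\kappa+(N+1)e-\gamma}{m^N},\qquad\Lambda(\infty)=0 .$$
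Fix a primitive $p^2$-th root of unity $\zeta_0$, and put $\omega=(1-\zeta_0^p)/\bigl(p(\zeta_0-1)^p\bigr)$.

**Theorem C.** *Let $\varphi=x^mu_0(cx^\ell)$, where $u_0\in1+y+y^2\mathbb Z_p[[y]]$, $\ell\ge1$ and $c\in K^\times$.*

1. *If $m$ is not a power of $p$, then $\ell\lambda=\Lambda(v(c))$.*
2. *If $m=p$, then $\ell\lambda=\Lambda\bigl(\max_{a\in p\mathbb Z_p}v(c-a)\bigr)$.*
3. *If $m=q$ and $e\ge2$, then $\ell\lambda=\Lambda(v(c))$, unless $\tau=c/q^{N+1}$ has valuation $\kappa-e/(q-1)$ for some $N\ge0$. In that case*
$$\ell\lambda=\frac1{q^N}\left(\frac e{q-1}-\frac{\min(1,v(\Delta))}q\right),\qquad \Delta=1+q\,\omega^{\frac{q-1}{p-1}}\tau^{q-1}.$$

*Whenever $\lambda>0$, both $f$ and $\Phi$ have radius of convergence exactly $p^{-\lambda}$.*

The two families of [FN] are $u_0=1+y$, $\ell=1$, and $u_0=1/(1-y)$, $\ell=m$. On the circles excluded in [FN], the radius is not a function of $|c|$. Part 2 shows that $x^p+cx^{p+1}$ has integral $f$ only for $c\in p\mathbb Z_p$. Hence Corollary 6(c) in the arXiv version of [SS], which is stated over $\mathcal O$, needs a restriction on the coefficients.

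For an arbitrary germ, put
$$\mu=\max\Bigl(0,\ \sup_j\frac{-v(b_j)}j\Bigr),\qquad \lambda^*=\sup_{j\ge1,\,N\ge0}\frac{\kappa+(N+1)e-v(b_j)}{jm^N}.$$
Fix $\varpi$ with $\varpi^{p-1}=-p$.

**Theorem D.** *Assume $\lambda^*>\mu$, which holds for every integral $u\ne1$. Then the supremum $\lambda^*$ is attained on a finite set $I$ of pairs $(j,N)$, and $\lambda\le\lambda^*$. Choose $\xi$ with $v(\xi)=\lambda^*$ and put*
$$\Pi(x)=\sum_{(j,N)\in I}\overline{\left(\frac{b_j\xi^{jm^N}}{\varpi\, m^{N+1}}\right)}\,x^{jm^N}\in k[x].$$
*Then $\lambda=\lambda^*$ if and only if $\Pi$ is not of the form $g-g^p$ with $g\in xk[x]$. In that case $f$ and $\Phi$ have radius exactly $p^{-\lambda^*}$.*

I do not classify rational maps with $m=q$ and bad reduction, beyond what Theorems B(1) and C give. Nor do I give a general formula for $\lambda$ when $\Pi=g-g^p$.

**Sources of ideas.** The "if" part of B(1) is the induction of [SS] with a Frobenius twist, in the spirit of Dwork's lemma. The logarithmic derivative in §2 and the operator $\mathsf S$ in §4 follow Dwork's methods. Buium [Bu] related exceptional maps to invariant forms modulo $p$. The last step of §4 is a special case of a theorem of Becker and Bergweiler [BB]. Lemma 5 and the special exponential in §6 belong to the theory of Dwork, Robba, Matsuda and Pulita; see [Ri]. We prove what we need, apart from standard facts, including the function theory on affinoids of the line [FP, Chapter 2].

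## 2. Reduction modulo $p$

In this section $\varphi$ is rational and $f$ is integral.

Let $\mathcal R=K(x)\cap\mathcal O[[x]]$. An element of $\mathcal R$ has no pole in $|x|<1$, so it is a quotient of an element of $\mathcal O[x]$ by one of $1+x\mathcal O[x]$. Its reduction is therefore rational, and its coefficients lie in a finitely generated subring of $\mathcal O$.

Put $\theta=x\,d/dx$ and $\partial_i=\binom\theta i$. Thus $\partial_ix^a=\binom aix^a$ and $g(x(1+T))=\sum_i(\partial_ig)T^i$. Let
$$W=\theta\Phi/\Phi\in1+x\mathcal O[[x]],\qquad U=\theta\varphi/(m\varphi).$$
Differentiating $\Phi\circ\varphi=\Phi^m$ gives
$$W=U\cdot(W\circ\varphi).\tag{1}$$
Hence $U\in1+x\mathcal R$ and $W=\prod_{N\ge0}U\circ\varphi_N$.

**Lemma 1.** *Every $\partial_i\bar f$ is algebraic over $k(\bar f)$.*

*Proof.* Let $\mathcal H$ be the $p$-adic closure of $\mathcal R$ in $\mathcal O[[x]]$. This ring is stable under $\theta$, its elements have rational reduction, and $\mathcal H[1/p]\cap\mathcal O[[x]]=\mathcal H$.

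By (1), $\eta=\theta W/W$ satisfies $\eta=\theta U/U+mU\cdot(\eta\circ\varphi)$. Since $p\mid m$, iterating this identity shows $\eta\in\mathcal H$. Hence $\theta^iW/W\in\mathcal H$ for all $i$.

Consider the following series in $T$ over $\mathcal O[[x]]$, which are inverse to each other under composition:
$$Y(T)=\frac{\Phi(x(1+T))}{\Phi(x)}-1=WT+\cdots,\qquad Z(T)=\frac{f(\Phi(x)(1+T))}x-1 .$$
We have
$$\mathcal L(T):=\frac{\log(1+Y(T))}W=\sum_{i\ge1}\frac{\theta^{i-1}W}W\,\frac{\log(1+T)^i}{i!}\in T+T^2\,\mathcal H[1/p][[T]].$$
The series $V=Z\bigl((1+Y)^p-1\bigr)$ is integral, and $\mathcal L(V)=p\mathcal L$. So $V=\mathcal L^{-1}(p\mathcal L)$ has coefficients in $\mathcal H$.

Reducing, we get $\bar V\in T^pk(x)[[T]]$ and $\bar Y(\bar V)=\bar Y^p$. Write $\bar Y=\sum y_iT^i$. The coefficient of $T^{pi}$ gives
$$y_i^p\in k(x)y_1+\dots+k(x)y_i .$$
By induction every $y_i$ is algebraic over $k(x)$. The same then holds for the coefficients $(\partial_i\bar f)(\bar\Phi)/x$ of $\bar Z$. Now substitute $\bar f$ for $x$. ∎

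**Proposition 2.** *We have $\deg\bar\varphi=m$. If $n>1$, then $\bar f\in k(x)$.*

*Proof.* Write $\deg_y$ for the ramification index of a map at $y$. If $L\subset k((x))$ is a function field in one variable over $k$ containing a uniformizer $t$, then
$$L\cap k((x^{p^j}))=L^{p^j}.\tag{2}$$
Indeed, $1,t,\dots,t^{p^j-1}$ is a basis both of $k((x))$ over $k((x^{p^j}))$ and of $L$ over $L^{p^j}$.

Since $\bar\varphi=\bar f(\bar\Phi^m)\in k[[x^q]]$, we get $\bar\varphi=A^q$ with $A=x^n+\cdots\in k(x)$. The map $A$ is separable, so we may choose a power $Q$ of $p$ with
$$Q\nmid\prod_{y\in\mathbb P^1(k)}\deg_yA.\tag{3}$$

*An auxiliary curve.* Write $\bar f=\sum_{a\in\mathbb Z/Q}g_a$, where the component $g_a$ collects the terms with exponent $\equiv a \pmod Q$. By Lucas's theorem, the functions $a\mapsto\binom ai$ with $i<Q$ span all functions $\mathbb Z/Q\to\mathbb F_p$. So each $g_a$ is a linear combination of the $\partial_i\bar f$. By Lemma 1, the field $L=k(g_a:a\in\mathbb Z/Q)$ is finite over $k(\bar f)$.

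The field $L$ contains the components of each of its elements, since any denominator can be made a $Q$-th power. Compare exponents modulo $qQ$ in $\bar f(x^m)=A(\bar f)^q$. This shows that $g_a(x^m)$ is the $q$-th power of a component of $A(\bar f)$. Hence the substitution $x\mapsto x^m$ maps $L$ into itself.

Let $X$ be the smooth projective curve with function field $L$. The substitution defines $\phi:X\to X$, and $\bar f$ defines $\pi:X\to\mathbb P^1$, with $\pi\circ\phi=\bar\varphi\circ\pi$. The $x$-adic valuation defines a point $o\in X$ with
$$\phi(o)=o,\qquad\deg_o\phi=m,\qquad\pi(o)=0,\qquad\deg_o\pi=1 .$$
So $\pi$ is separable, $\deg\phi=\deg\bar\varphi$, and $\phi$ has inseparable degree $q$.

*Backward orbits.* We have $g_1\in x(1+x^Qk[[x^Q]])$. By (2), $g_1(x^m)/g_1^m\in L^{qQ}$. So $\alpha(y)=\operatorname{ord}_yg_1$ satisfies
$$\frac{\deg_y\phi}q\,\alpha(\phi(y))\equiv n\,\alpha(y)\pmod Q .$$

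Suppose $y_0$ has infinite backward orbit, $p\nmid\alpha(y_0)$, and $\deg_{y_0}\pi=1$. By König's lemma there are distinct points $y_0,y_1,\dots$ with $\phi(y_i)=y_{i-1}$. For large $N$ we have $\alpha(y_N)=0$ and $\deg_{y_N}\pi=1$. Therefore
$$Q\ \Big|\ \prod_{i=1}^N\frac{\deg_{y_i}\phi}q=\prod_{i=1}^N\deg_{\pi(y_i)}A.\tag{4}$$

This is impossible for $y_0=o$. Indeed, the nonzero points among the $\pi(y_i)$ are distinct, because they eventually map to the fixed point $0$. Also $\deg_0A=n$ is prime to $p$. So (4) contradicts (3).

Thus $o$ has finite backward orbit. Since $\phi$ is surjective, a finite set $S$ with $\phi^{-1}(S)\subset S$ is permuted by $\phi$ and consists of totally ramified points. Hence $\deg\bar\varphi=\deg_o\phi=m$.

*The case $n>1$.* We claim that some $y\ne o$ also has finite backward orbit. Since $\bar\varphi^{-1}(0)=\{0\}$, any $y\in\pi^{-1}(0)\setminus\{o\}$ will do. If there is no such point, then $\pi$ is an isomorphism. Since $\alpha(o)=1$ and $\sum_y\alpha(y)=0$, there is $y\ne o$ with $p\nmid\alpha(y)$. Its backward orbit is finite, since otherwise (4) again contradicts (3).

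The separable part of $\phi$ is a map of degree $n>1$ between curves of the same genus $g_X$. By Riemann–Hurwitz it has at most $2-2g_X$ totally ramified points. So $g_X=0$, and $o,y$ are both totally ramified fixed points of $\phi$.

Choose $t=x+\cdots\in L$ with divisor $(o)-(y)$. Then $L=k(t)$ and $t(x^m)=t^m$. If $t=x(1+ax^i+\cdots)$ with $a\ne0$, then $x^{m+iq}$ occurs in $t^m$ but not in $t(x^m)$. Hence $t=x$, and $\bar f\in k(x)$. ∎

## 3. Proof of Theorem B

**Part 1.** If $f$ is integral, it lies in $\mathbb Z_q[[x]]$. Put $\psi=f^\sigma(\Phi^p)$. Then $\psi\equiv f^\sigma(\Phi^\sigma(x^p))=x^p\pmod p$, and telescoping gives $\psi^{[e]}=f(\Phi^q)=\varphi$.

Conversely, given $\psi$, we solve $G^\sigma\circ\psi=G^p$ for $G=x\sum c_ix^i$ with $c_0=1$. Let $G_i=x\sum_{j<i}c_jx^j$. The coefficient of $x^{p+i}$ gives the recursion
$$pc_i=[x^{p+i}]\,\bigl(G_i^\sigma\circ\psi-G_i^p\bigr).$$
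If $G_i\in\mathbb Z_q[x]$, the right side lies in $p\mathbb Z_q$. So $G\in\mathbb Z_q[[x]]$. Finally $G\circ\psi^{[e]}=G^q$, so $G=\Phi$.

**Part 2.** For sufficiency, apply part 1 to $\psi=1/\Psi(1/x)$. Translation by $b$ corresponds to conjugation by the integral series $x/(1+bx)$.

Now suppose $f$ is integral. By Proposition 2, $\deg\varphi=q$, so $P$ is a monic polynomial of degree $q$ over $\mathcal O$. The series $F(w)=1/f(1/w)$ satisfies $P(F(w))=F(w^q)$. After conjugating by an integral translation, we may assume $F\in w+w^{-1}\mathcal O[[w^{-1}]]$. Its inverse $\Gamma$ has the same shape.

Since $P=F(\Gamma^q)$, the polynomial $P$ is the polynomial part of $\Gamma^q$. In particular $P\equiv z^q\pmod p$. So $F(w^q)\equiv F(w)^q$, and each coefficient $c$ of $F$ satisfies $c^q\equiv c\pmod p$. This gives $c\in\mathbb Z_q+p\mathcal O$.

Suppose $F\equiv F_0\pmod{p^j}$, with $j\ge1$ and $F_0\in w+w^{-1}\mathbb Z_q[[w^{-1}]]$. Let $\Gamma_0$ be the inverse of $F_0$, and let $P_0$ be the polynomial part of $\Gamma_0^q$. Then $\Gamma^q\equiv\Gamma_0^q$ and $P\equiv P_0$ modulo $p^{j+1}$. Since $P'\equiv0\pmod p$, it follows that
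$$F(w^q)=P(F)\equiv P_0(F_0)\pmod{p^{j+1}}.$$
So the coefficients of $F$ lie in $\mathbb Z_q+p^{j+1}\mathcal O$. By induction they lie in $\mathbb Z_q$.

Put $\Psi=F^\sigma(\Gamma^p)\in\mathbb Z_q((z^{-1}))$. It has leading term $z^p$, and
$$\Psi\equiv z^p \pmod p,\qquad\Psi^{[e]}=P,\qquad\Psi\circ P=P^\sigma\circ\Psi .$$
Let $\Psi_-$ be the part of $\Psi$ with negative exponents, and suppose $\Psi_-\equiv0\pmod{p^j}$ with $j\geq1$. Then $P^\sigma\circ\Psi$ is a polynomial modulo $p^{j+1}$. So $\Psi_-\circ P\equiv0$, and hence $\Psi_-\equiv0$, modulo $p^{j+1}$. Thus $\Psi_-=0$, and $\Psi$ is a polynomial. ∎

## 4. Proof of Theorem A

Sufficiency follows from the definition of $D_m$. Assume that $n>1$ and that $f$ is integral. By Proposition 2, choose $f_0=x+\cdots\in\mathcal R$ with $\bar f_0=\bar f$.

**Step 1: $f\equiv f_0\pmod\epsilon$ for some $\epsilon\in\mathfrak m$.** This needs proof because $v$ is not discrete.

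Let $R$ be the closed subring of $\mathcal O$ generated by the coefficients of $\varphi$, $U$ and $f_0$. A finitely generated subring of $\mathcal O$ has finite image in each $\mathcal O/p^j$, so $R$ is compact. On a compact subset of $\mathfrak m$, the valuation has a positive lower bound.

The series $f_0^{-1}\circ\varphi\circ f_0\in R[[x]]$ reduces to $x^m$. So it is congruent to $x^m$ modulo some $\epsilon\in\mathfrak m$ dividing $p$. Write $\Phi\circ f_0=xG$. Then $\bar G=1$ and $G(x^m)\equiv G^m\pmod\epsilon$. If $G^{(q)}$ is obtained by raising the coefficients of $G$ to the $q$-th power, this says
$$G(x^n)\equiv G^{(q)}(x)^n\pmod\epsilon.\tag{5}$$
By (1), $W\in R[[x]]$. Hence $\theta G/G\in R[[x]]$, and so $\partial_iG/G\in\frac1{i!}R[[x]]$ for all $i$.

Suppose that $G$ is a series in $x^{p^j}$ modulo $\epsilon$, which is trivially true for $j=0$. On such series $\partial_{p^j}$ acts as the derivation $x^{ap^j}\mapsto ax^{ap^j}$. Write $\partial_{p^j}G/G=\sum\gamma_ax^a$. The logarithmic derivative of (5) gives $\gamma_a\equiv\gamma_{an}^q$, and hence
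$$\gamma_a\equiv\gamma_{an^N}^{q^N}\pmod\epsilon\qquad\text{for all }N.$$
All the $\gamma_a$ lie in one compact subset of $\mathfrak m$. Letting $N\to\infty$ gives $\gamma_a\equiv0$, so $G$ is a series in $x^{p^{j+1}}$ modulo $\epsilon$. By induction $G\equiv1$, and so $f\equiv f_0\pmod\epsilon$.

**Step 2: $f$ continues beyond the unit disc.** Put $g=f-f_0$ and
$$r_0=\varphi(f_0)-f_0(x^m),\qquad r_i=\frac{\varphi^{(i)}(f_0)}{i!}\quad(i\ge1).$$
These lie in $\mathcal R$. We have $r_0\equiv0\pmod\epsilon$, and $r_1\equiv0\pmod p$ because $\varphi'=mU\varphi/x$.

Let $\mathsf S(\sum c_ix^i)=\sum c_{mi}x^i$. Since $g(x^m)=\sum r_ig^i$, the series $g$ is a fixed point of
$$\mathcal T(G)=\mathsf S\Bigl(\sum_{i\ge0}r_iG^i\Bigr).$$
Fix $\delta$ with $|\epsilon|<\delta<1$. For the Gauss norm, $\mathcal T$ is a contraction of the closed ball of radius $\delta$ in $\mathcal O[[x]]$. So $g$ is its only fixed point there.

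Let $B\in1+x\mathcal O[x]$ be the denominator of $\varphi$. Choose $M$ prime to $p$ so that every pole of $f_0$ or $1/B(f_0)$ of absolute value $1$ reduces to an $M$-th root of unity. For $\rho>1$ in $p^{\mathbb Q}$, let
$$X_\rho=\{x:\ |x|\le\rho,\ \ |x-\zeta|\ge1/\rho\text{ whenever }\zeta^M=1\}.$$
Let $\mathcal A_\rho$ be the Banach algebra of analytic functions on $X_\rho$, with supremum norm $\|\cdot\|_\rho$. We identify functions with their Taylor series at $0$.

By the Mittag-Leffler decomposition, the functions $x^i$ and $(1-\zeta x)^{-j}$, for $i\ge0$, $j\ge1$ and $\zeta^M=1$, form an orthogonal basis of $\mathcal A_\rho$. Their norms are $\rho^i$ and $\rho^j$. We have
$$\mathsf S\bigl((1-\zeta x)^{-j}\bigr)=\frac{\mathsf S\bigl((1+\zeta x+\dots+(\zeta x)^{m-1})^j\bigr)}{(1-\zeta^mx)^j},$$
and the numerator is an integral polynomial of degree less than $j$. So $\mathsf S$ acts on $\mathcal A_\rho$ with norm at most $1$.

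For $\rho$ near $1$, the functions $f_0$, $1/B(f_0)$, $r_0$ and $r_1$ lie in $\mathcal A_\rho$. (Enlarge $M$ so that it also accounts for the poles of $r_0$.) Their norms tend to their Gauss norms as $\rho\downarrow1$. Moreover $\varphi^{(i)}/i!=A_i/B^{i+1}$, with $A_i\in\mathcal O[x]$ of degree at most $(i+1)\deg\varphi$. Hence $\|r_i\|_\rho\le C_\rho^{i+1}$ for $i\geq1$, where $C_\rho\geq1$ and $C_\rho\to1$.

Choose $\rho>1$ with
$$\|r_0\|_\rho\le\delta,\qquad \|r_1\|_\rho<1,\qquad C_\rho^3\delta<1 .$$
Then $\mathcal T$ is a contraction of the closed ball of radius $\delta$ in $\mathcal A_\rho$. Its fixed point there has Gauss norm at most $\delta$, so it equals $g$. Thus $f\in\mathcal A_\rho$.

**Step 3: $f$ is meromorphic on $K$.** The series $f(x^{m^N})=\varphi_N(f)$ is meromorphic on $X_\rho$. Since $n>1$, for large $N$ there is $\zeta$ with $\zeta^{n^N}=1$ and $\zeta^M\ne1$. The series is invariant under $x\mapsto\zeta x$, so it is also meromorphic on $\zeta X_\rho$.

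The two continuations agree on the connected affinoid $X_\rho\cap\zeta X_\rho$. The holes of $X_\rho$ and of $\zeta X_\rho$ lie in different residue classes, so the union is the whole disc $|x|\le\rho$. Hence $S(x)f(x^{m^N})$ converges on this disc for some nonzero polynomial $S$.

Keep only the exponents in one suitable class modulo $m^N$. This gives a nonzero polynomial $S_1$ such that $S_1f$ converges on $|x|\le\rho^{m^N}$. Now let $N\to\infty$.

**Step 4: $f$ vanishes only at $0$.** Suppose $f(x_0)=0$ with $x_0\ne0$. Let $x_1=\zeta x_0$, where $\zeta^{m^N}=1$ for some $N$. Then $\varphi_N(f(x_1))=0$. Let $j\le N$ be least with $\varphi_j(f(x_1))=0$. Computing the local degree of $f$ at $x_0^{m^N}=x_1^{m^N}$ in two ways gives
$$m^N\deg_{x_0}f=m^{N-j}\cdot\deg_{f(x_1)}\varphi_j\cdot\deg_{x_1}f .$$
The points $\varphi_i(f(x_1))$ with $i<j$ are distinct, so $\deg_{f(x_1)}\varphi_j\le\prod_y\deg_y\varphi$. Also $\deg_{x_1}f$ is bounded on the circle $|x|=|x_0|$. So $j\le J$ for some $J$ independent of $\zeta$ and $N$. The nonconstant meromorphic function $\varphi_J\circ f$ then has infinitely many zeros on that circle, which is impossible.

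**Step 5: conclusion.** Suppose $\varphi(y)=0$ for some $y\in\mathbb P^1(K)\setminus\{0\}$, and choose $y'$ with $\varphi(y')=y$. By Step 4 and the functional equation, $f$ omits the two distinct values $y,y'$. A Möbius transform of $f$ is then entire and without zeros, hence constant. This is absurd. So $P$ is a polynomial of degree $m$, and it is monic and integral.

The Laurent series $F=1/f=x^{-1}+\cdots$ converges on $K^\times$ and satisfies $F(x^m)=P(F(x))$. Its Gauss norms at radius $r$ therefore obey $|F|_{r^m}\le\max(1,|F|_r)^m$. So $F$ has polynomial growth and is a Laurent polynomial.

Suppose $F$ has a pole of order $d\ge1$ at infinity. Then $t=\Phi(f(1/x))$ is a power series of order $d$ with $t(x^m)=t^m$. This forces $t=cx^d$, so $f(1/x)=f(cx^d)$. Comparing degrees of rational functions gives $d=1$.

In all cases, therefore, $F=x^{-1}+b+ax$ with $a,b\in\mathcal O$. The coefficient of $x^m$ in $F(x^m)=P(F)$ gives $a^m=a$. Hence $P=D_m(z-b,a)+b$. ∎

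## 5. Proof of Theorem D

Assume $\mu<\infty$, and put $v_s(\sum c_ix^i)=\inf_i(v(c_i)+is)$. The series $h=\log(\Phi/x)$ satisfies $mh=\log u+h\circ\varphi$. So
$$h=\sum_{N\ge0}\frac{\log u(\varphi_N)}{m^{N+1}}.\tag{6}$$
For $s>\mu$ we have $v_s(u-1)>0$ and $v_s(\varphi_N)=m^Ns$. Hence $h$ converges on the disc $v(x)>\mu$.

**Lemma 3.** *For $s>\mu$, the series $\Phi$ converges on $v(x)>s$ if and only if $\lambda\le s$. If $\lambda>\mu$, then $f$ and $\Phi$ both have radius exactly $p^{-\lambda}$.*

*Proof.* By the Newton polygon, a series $G=1+\cdots$ that converges without zeros on $v(x)>s$ has $v_s(G)\ge0$. If $G=\Phi/x$ converges there, then $G'=h'G$ shows that it has no zeros, so $\lambda\leq s$. The converse is clear. This proves the statements about $\Phi$.

Suppose $\lambda>\mu$ and $f$ converges on $v(x)>s$ for some $s<\lambda$. Since $v_\lambda(f)=\lambda$, we may take $s$ so close to $\lambda$ that $v_s(f)>\mu$. Differentiating $\Phi(f)=x$ gives $xf'\cdot(1+fh'(f))=f$ on this disc. At a zero $x_0\ne0$ of $f$, the left side would vanish to lower order than the right. So $f/x$ has no zeros, and $\lambda\le s$, a contradiction. ∎

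**Lemma 4.** *Let $s>\mu$, and suppose $\beta=v_s(u-1)>\kappa$. Put $h_N=(u(x^{m^N})-1)/m^{N+1}$. Then*
$$v_s\Bigl(h-\sum_Nh_N\Bigr)\ge\min_Nv_s(h_N)+\beta-\kappa .$$

*Proof.* Put $\beta_N=v_s(u(x^{m^N})-1)\ge\beta$. By induction $v_s(\varphi_N/x^{m^N}-1)\ge\beta$, so
$$v_s\bigl(u(\varphi_N)-u(x^{m^N})\bigr)\ge\beta_N+\beta .$$
For $w=u(\varphi_N)-1$, the bound $v(i)\le(i-1)\kappa$ gives $v_s(\log(1+w)-w)\ge2\beta_N-\kappa$. Insert both estimates in (6). ∎

**Lemma 5.** *Let $H\in xK[[x]]$ have radius of convergence greater than $1$.*

1. *If $v_0(H)\ge\kappa$, then $\exp H$ has radius greater than $1$ if and only if $\overline{H/\varpi}=g-g^p$ for some $g\in xk[x]$.*
2. *If $v_0(H)=\kappa-1$ and exactly one coefficient attains this value, then $\exp H$ has radius at most $1$.*

*Proof.* Suppose $\exp H=1+E$ has radius greater than $1$, with $H\neq0$. As in Lemma 3, it has no zeros on the closed unit disc. So $t=v_0(E)>0$.

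Let $g\in xk[x]$ be the reduction of $E$ after division by a scalar of valuation $t$. The powers of $g$ are linearly independent. So $H=\log(1+E)$ gives
$$v_0(H)=\min_{i\geq1}\bigl(it-v(i)\bigr),$$
and the normalized reduction of $H$ is a sum of nonzero multiples of the $g^i$ with $i$ minimizing. The minimum is strictly increasing in $t$.

If $v_0(H)=\kappa$, then $t=\kappa$ and the minimizing $i$ are $1$ and $p$. Taking the scalar to be $\varpi$ gives $\overline{H/\varpi}=g-g^p$. If $v_0(H)>\kappa$, then $\overline{H/\varpi}=0$. This proves necessity in part 1.

If $v_0(H)=\kappa-1$, then $t=\kappa/p$ and the minimizing $i$ are $p$ and $p^2$. A polynomial $c_1g^p+c_2g^{p^2}$ with $c_1c_2\ne0$ has order smaller than its degree, so it is not a monomial. This proves part 2.

For sufficiency in part 1, lift $g$ to $\tilde g\in x\mathcal O[x]$ and put $H_1=H-\log(1+\varpi\tilde g)$. Then $v_0(H_1)>\kappa$, so $v_s(H_1)>\kappa$ for some $s<0$. Thus $\exp H=(1+\varpi\tilde g)\exp H_1$ has radius greater than $1$. ∎

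*Proof of Theorem D.* For $s>\mu$, the quantity $v(b_j)+jm^Ns-(N+1)e$ tends to infinity with $j+N$. So $I$ is finite and nonempty.

At $s=\lambda^*$ we have $\min_Nv_s(h_N)=\kappa$ and $\beta=v_s(h_0)+e\ge\kappa+e$. By Lemma 4, $h(\xi x)/\varpi$ is integral with reduction $\Pi$. In particular $v_s(\exp h)\ge0$, so $\lambda\le\lambda^*$. Lemma 5(1), applied to $h(\xi x)$, and Lemma 3 give the rest. ∎

## 6. Proof of Theorem C

Here $\mu=\max(0,-v(c)/\ell)$. Each positive value claimed for $\lambda$ exceeds $\mu$, so the assertion about radii will follow from Lemma 3.

### Part 1, and part 3 off the exceptional circles

Let $s=\Lambda(v(c))/\ell$. Then $v(c)+\ell m^Ns\ge\kappa+(N+1)e>0$ for all $N$. Since $v(b_{i\ell})\ge iv(c)$, it follows that $\lambda^*=s$ and that $I$ contains only pairs $(\ell,N)$.

The function $N\mapsto v(c)+\ell m^Ns-(N+1)e$ is strictly convex. So its minimum $\kappa$ is attained once, or at two consecutive values $N,N+1$. The second case forces
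$$v(c)=\kappa+(N+1)e-\frac e{m-1}.$$

If a polynomial $g-g^p$ involves an exponent, then it involves another exponent with the same prime-to-$p$ part. So $\Pi$ can have this form only in the second case, and only if $m=q$. In all other cases Theorem D gives $\lambda=s$.

### Part 2

Put $c=pt$ and $\Phi/x=\sum A_i(t)x^{\ell i}$. By (6), $A_i\in\mathbb Q_p[t]$ has degree at most $i$, and only the term $N=0$ of (6) contributes to its coefficient of $t^i$. That coefficient is therefore $S^{(i)}(0)/i!$, where $S(y)=u_0(py)^{1/p}$. Since $S'/S\in1+p\mathbb Z_p[[y]]$, induction gives $S^{(i)}(0)\in1+p\mathbb Z_p$.

By Theorem B(1), $A_i(\mathbb Z_p)\subset\mathbb Z_p$. So $A_i=\sum_{j\le i}\gamma_{ij}\binom tj$ with $\gamma_{ij}\in\mathbb Z_p$, and $\gamma_{ii}=S^{(i)}(0)$ is a unit. This triangular system is invertible over $\mathbb Z_p$. Hence $\ell\lambda$ is the least $r\ge0$ with $v_r\bigl((1+y)^t\bigr)\ge0$.

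That number is $0$ for $t\in\mathbb Z_p$, and it is unchanged when $t$ is translated by $\mathbb Z_p$. For $t\notin\mathbb Z_p$ we may thus assume $v(t)=\delta:=\max_{a\in\mathbb Z_p}v(t-a)$. Then $v(t-a)=\min(\delta,v(a))$ for all $a\in\mathbb Z_p$. Writing $z^+=\max(z,0)$, we get
$$-v\binom ti=\sum_{a=1}^i(v(a)-\delta)^+-(\delta-v(i))^+ .$$

The subtracted term is nonnegative and bounded. The function $(v(a)-\delta)^+$ is a nonnegative combination of the indicator functions of the sets $p^j\mathbb Z_p$. Each such set contains $\lfloor i/p^j\rfloor$ of the integers $1,\dots,i$. So the sum is at most, and asymptotic to, $i$ times the Haar integral of this function. Therefore
$$\ell\lambda=\int_{\mathbb Z_p}(v(a)-\delta)^+da=\max_{N\geq0}\int_{p^N\mathbb Z_p}(v(a)-\delta)\,da=\max_{N\geq0}\frac{N+\kappa-\delta}{p^N}=\Lambda(\delta+1).$$
This is the claimed value.

### Part 3 on an exceptional circle

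We first show that
$$\exp\bigl(Y-\omega^{\frac{q-1}{p-1}}Y^q\bigr)\ \text{ and its reciprocal converge on }\ v(Y)>\kappa-1/q.\tag{7}$$
Let $E(X)=\exp\sum_{i\geq0} X^{p^i}/p^i\in1+X\mathbb Z_p[[X]]$ be the Artin–Hasse exponential. With $Y=(\zeta_0-1)X$, we have
$$E(\zeta_0X)/E(X)=\exp(Y-\omega Y^p).$$
So this series and its reciprocal converge on $v(Y)>v(\zeta_0-1)=\kappa-1/p$.

Put $Y_0=Y$ and $Y_{i+1}=\omega Y_i^p$. Since $v(\omega)=-1$, we have $v(Y_i)-\kappa=p^i(v(Y)-\kappa)$. Multiplying the series $\exp(Y_i-Y_{i+1})$ for $0\le i<e$ proves (7).

Now put
$$r_0=\frac e{q-1},\qquad r_1=r_0-\frac1q>0,\qquad s=\frac{r_1}{\ell q^N},\qquad t_j=\frac{cx^{\ell q^j}}{q^{j+1}}.$$
By hypothesis $v(\tau)=\kappa-r_0$. So $v(c)>0$, $\mu=0$, and
$$v_s(t_{N+i})-\kappa=-r_0+q^ir_1-ie .$$
The right side is convex in $i$. It equals $-1/q$ at $i=0$ and $-1$ at $i=1$. It is positive at $i=-1$. At $i=2$ it equals $(e-1)q-e$, which is positive because $e\ge2$. Hence $v_s(t_j)>\kappa$ for all $j\ne N,N+1$.

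In the notation of Lemma 4, we have $\beta=v_s(t_0)+e\ge\kappa+e-1/q>\kappa+1$ and $v_s(h_j-t_j)\ge v_s(t_j)+\beta$. With $y=x^{\ell q^N}$, that lemma gives
$$h=\tau y+\frac{\tau y^q}q+H,\qquad v_s(H)>\kappa .$$
Exactly one monomial of $h$ attains $v_s(h)=\kappa-1$. After rescaling $x$, Lemma 5(2) gives $\lambda\ge s$.

Finally, factor
$$\frac\Phi x=\exp(H)\cdot\exp\Bigl(\tau y-\omega^{\frac{q-1}{p-1}}(\tau y)^q\Bigr)\cdot\exp\Bigl(\frac{\tau\Delta\,y^q}q\Bigr).$$
By (7), the first two factors and their reciprocals converge on $v(x)>s$, that is, on $v(y)>r_1$. The third factor converges exactly when $v(\tau\Delta y^q/q)>\kappa$, that is, when $v(y)>r_0-v(\Delta)/q$. By Lemma 3,
$$\ell q^N\lambda=\max\Bigl(r_1,\ r_0-\frac{v(\Delta)}q\Bigr)=\frac e{q-1}-\frac{\min(1,v(\Delta))}q .\qquad∎$$
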